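\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{mathtools,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\tP}{\widetilde{\mathbb P}}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\f}{\mathfrak f}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\hW}{\widehat W}
\newcommand{\oW}{\overline W}

\begin{document}

\title{Strong and very strong disorder are uniformly equivalent for directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
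Let $W^\beta_n$ be the normalized partition function and $\f(\beta)$ the free energy of the directed polymer on $\Z^d$, $d\ge3$. Junk and Lacoin proved that, for fixed $\beta$, $W^\beta_n$ tends to zero only if $\f(\beta)<0$. We prove a finite-volume form of their theorem with the exact rate: for every $\eps>0$,
$$\bbE\,|\log W^\beta_n-n\f(\beta)|\le\eps n|\f(\beta)|+C_\eps,$$
uniformly in $n$ and in bounded $\beta$. When $\beta\downarrow\beta_c$, the partition function tends to zero if and only if $n|\f(\beta)|\to\infty$, and to its critical limit if and only if $n\f(\beta)\to0$. We also show that the growth rate of the $p$-th moment, $p>1$, is comparable to $|\f(\beta)|$ exactly when $p<1+2/d$. This confirms two recent predictions of Junk and Lacoin.
\end{abstract}

\maketitle

\section{Introduction}

The directed polymer in a random environment is a random walk on $\Z^d$ whose law is tilted by an i.i.d.\ space-time potential. Its normalized partition function $W^\beta_n$ is a positive martingale \cite{B89}. One speaks of \emph{weak disorder} if its limit is positive, of \emph{strong disorder} if the limit vanishes, and of \emph{very strong disorder} if the decay is exponential, that is, if the free energy $\f(\beta)$ is negative. For $d\ge3$ there is weak disorder at high temperature.

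Junk and Lacoin \cite{JL24} proved, for environments bounded from above, that strong disorder implies very strong disorder. There is thus a single critical point $\beta_c$, and it belongs to the weak disorder phase. They later treated environments with all exponential moments and general walks \cite{JL25}, and Li, Sun, Wei and Zhang \cite{LSWZ} weakened the moment assumption further.

In these results $n$ tends to infinity at a fixed temperature. They leave open the possibility of an intermediate phase in finite volume: for $\beta$ slightly above $\beta_c$, the partition function could become very small long before the time $1/|\f(\beta)|$ at which exponential decay is felt. This is what happens when $d=2$, and it is suggested in \cite[Section 1.1]{JL26} that it may also happen when $d\ge3$.

We show that it does not. Up to times $o(1/|\f(\beta)|)$ the partition function cannot be told apart from the critical one. At times of order $1/|\f(\beta)|$ it is of order one. At all later times it equals $e^{(1+o(1))n\f(\beta)}$.

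The proof follows high values, or peaks, of the point-to-point partition function along a size-biased path, as in \cite{JL24}. It has two new steps. First, any late deviation from critical behavior can be inserted into a critical peak at many different heights. This makes high peaks so likely that the correlation length cannot be far away. Second, a moment bound on $W_n^\beta$ forces the endpoint distribution to be flat on the diffusive scale. The two steps feed each other in an induction on $n$. A separate argument then identifies the rate of decay.

\section{Model and results}

\subsection{The model and its phase transition}
Let $d\ge3$, and let $X$ be the simple random walk on $\Z^d$, with law $P$. Let $(\omega_{k,x})_{k\ge1,x\in\Z^d}$ be i.i.d.\ with law $\bbP$, and assume that $\lambda(\beta):=\log\bbE[e^{\beta\omega_{1,0}}]$ is finite for all $\beta\in\mathbb R$. Set $\eta_{k,x}:=e^{\beta\omega_{k,x}-\lambda(\beta)}$ and
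$$\hW^\beta_n(x):=E\Big[\prod_{k=1}^n\eta_{k,X_k}\ind_{\{X_n=x\}}\Big],\qquad W^\beta_n:=\sum_x\hW^\beta_n(x).$$
The free energy and the moment exponents are
$$\f(\beta):=\lim_{n\to\infty}\frac1n\bbE\log W^\beta_n=\sup_{n\ge1}\frac1n\bbE\log W^\beta_n,\qquad \mathrm F(p,\beta):=\lim_{n\to\infty}\frac1n\log\bbE[(W^\beta_n)^p].$$
The function $\f$ is continuous and non-increasing, and it vanishes exactly on an interval $[0,\beta_c]$ \cite{CSY03,CY06}. We assume that $\beta_c<\infty$, since otherwise there is no transition. Write $p_c:=1+2/d$ and $\chi(\beta):=\operatorname{Var}(\eta_{1,0})$. We use the following facts about the critical point.

\begin{thmx}\label{known}
\begin{itemize}
\item[(a)] We have $\chi(\beta_c)\sum_{k\ge1}P(X_{2k}=0)>1$.
\item[(b)] $W^{\beta_c}_n$ converges in $L^1$ to a positive limit $W^{\beta_c}_\infty$, and for some $C$ and all $u\ge1$,
$$\bbP\Big(\sup_nW^{\beta_c}_n\ge u\Big)\le Cu^{-p_c},\qquad\bbP\Big(\sup_{n,x}\hW^{\beta_c}_n(x)\ge u\Big)\ge C^{-1}u^{-p_c}.$$
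\end{itemize}
\end{thmx}

Part (a) says that $\beta_c$ exceeds the $L^2$ threshold; see \cite{BT10,BS10} and \cite[Theorem B]{JL24}. Part (b) combines \cite{JL24,JL25} with \cite[Theorem 2.1]{JLtail}; see also \cite[Theorem 3.6]{JL26}.

\subsection{Predictions near the critical point}
The transition is of infinite order \cite{L25}, and stretched exponential bounds on $|\f|$ are proved in \cite{JL26}. That paper makes two predictions. The first is that the correlation length, defined through the averaged partition function $\oW_n^\beta$ below, is of order $1/|\f(\beta)|$ \cite[(1.1)]{JL26}. The second is that $\mathrm F(p,\beta)\asymp|\f(\beta)|$ as $\beta\downarrow\beta_c$, for $p\in(1,p_c)$ \cite[(1.4)]{JL26}. The analogous statements are known for $d=2$; see \cite{BCT,BN}.

For $d\ge3$, the closest results are the inequality $|\f|\le C\sqrt{\mathrm F(p,\cdot)}$ of \cite{L25} and \cite[Proposition 2.10]{JL26}. The latter shows that $W_n^{\beta_n}\to W_\infty^{\beta_c}$ if $(\beta_n-\beta_c)(\log n)^4\log\log n\to0$ and, for Gaussian $\omega$, that $W_n^{\beta_n}\to0$ if $\beta_n-\beta_c\ge C(\log\log n)^3/\log n$. The usual concentration bounds for $\log W_n^\beta$ \cite{LW09} have an error of order $\sqrt n$, which exceeds $n|\f|$ until $n$ reaches $|\f|^{-2}$.

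\subsection{Main result}

\begin{theorem}\label{main}
For all $B<\infty$ and $\eps>0$ there is $C$ such that, for all $\beta\in[0,B]$ and $n\ge1$,
\begin{equation}\label{maineq}
\bbE\,\big|\log W^\beta_n-n\f(\beta)\big|\le\eps\,n|\f(\beta)|+C.
\end{equation}
\end{theorem}

When $\f(\beta)=0$, \eqref{maineq} implies weak disorder, so the statement contains the main theorem of \cite{JL24}. That theorem is an input to our proof, through Theorem~\ref{known}. The constant $C$ depends on the law of $\omega$, and we obtain no useful bound on its dependence on $\eps$.

\subsection{The critical window and the moments}
Let $\oW^\beta_{n,\rho}$ be the partition function of the walk started uniformly in $[-\rho,\rho]^d\cap\Z^d$, and write $\oW^\beta_n$ when $\rho=\lceil\sqrt n\rceil$.

\begin{theorem}\label{window}
Let $(\beta,n)$ run through a sequence along which $\beta>\beta_c$, $\beta\to\beta_c$ and $n\to\infty$.
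\begin{itemize}
\item[(a)] $W_n^\beta\to W_\infty^{\beta_c}$ in $L^1$ if and only if $n\f(\beta)\to0$. In this case $\oW_n^\beta\to1$ in $L^1$.
\item[(b)] $\log W_n^\beta$ is tight if and only if $n\f(\beta)$ is bounded.
\item[(c)] $W_n^\beta\to0$ in probability if and only if $n\f(\beta)\to-\infty$. In this case $\oW_n^\beta\to0$ in probability and $\log W_n^\beta/(n\f(\beta))\to1$ in $L^1$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{moments}
For $p\in(0,1)\cup(1,p_c)$ and $B<\infty$ there are $c,C>0$ such that, for all $\beta\in[0,B]$ and $n\ge1$,
$$c\,n|\f(\beta)|-C\le\big|\log\bbE[(W_n^\beta)^p]\big|\le C\,n|\f(\beta)|+C.$$
In particular $|\mathrm F(p,\beta)|\asymp|\f(\beta)|$. On the other hand, $\mathrm F(p_c,\beta)/|\f(\beta)|\to\infty$ as $\beta\downarrow\beta_c$.
\end{theorem}

\subsection{Organization of the paper}
Section~\ref{prelim} collects the tools. Section~\ref{orga} reduces Theorem~\ref{main} to five estimates, which are proved in Sections~\ref{secpeaks}--\ref{seccompare}. Section~\ref{secrest} proves Theorems~\ref{window} and~\ref{moments}.

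\section{Preliminaries}\label{prelim}

\subsection{Notation}
Fix $B>\beta_c$. Unless stated otherwise $\beta\in(\beta_c,B]$, and we omit it from the notation. Constants may depend on $d$, $B$, the law of $\omega$ and the parameters of the statement at hand, but never on $\beta$ or $n$. We set
$$\xi:=1/|\f(\beta)|,\qquad\Delta_n:=\bbE|W^\beta_n-W^{\beta_c}_\infty|,\qquad p_0:=1+1/d.$$
The length $\xi$ is bounded below, and it diverges only when $\beta\downarrow\beta_c$.

Let $D$ be the transition operator of the walk and $D_n(x):=P(X_n=x)$. A site is even if the sum of its coordinates is even, and $|\cdot|$ is the Euclidean norm. We have $D_n\le Cn^{-d/2}$, and $D_n(x)\ge cn^{-d/2}$ when $n$ and $x$ are even and $|x|\le\sqrt n$. For $s\le t$ let
$$Z_{s,t}(x,y):=E\Big[\prod_{k=s+1}^t\eta_{k,X_k}\ind_{\{X_t=y\}}\,\Big|\,X_s=x\Big],\qquad V_{s,t}(y):=\sum_xZ_{s,t}(x,y).$$
By time reversal, $V_{s,t}(y)$ has the law of the product of $\eta_{1,0}$ and an independent copy of $W_{t-s-1}$ when $s<t$. For a finitely supported $\nu\ge0$, put $\hW_t[\nu](y):=\sum_x\nu(x)Z_{0,t}(x,y)$ and $W_t[\nu]:=\|\hW_t[\nu]\|_1$.

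Let $\mu_t:=\hW_t/W_t$, let $(\cF_t)$ be the filtration of the environment, and let $\theta_{t,x}$ be the space-time shift. We have
\begin{equation}\label{markov}
W_{t+k}=W_t\sum_x\mu_t(x)\,\theta_{t,x}W_k.
\end{equation}
For $p>1$ or $p<0$, Jensen's inequality therefore shows that $\bbE[W_n^p]$ is submultiplicative and non-decreasing in $n$. It also gives, for any stopping time $\tau$,
\begin{equation}\label{restart}
\bbE[W_n^p;\tau\le n]\le\bbE[W_\tau^p;\tau\le n]\,\bbE[W_n^p].
\end{equation}
We also use the following elementary fact:
\begin{equation}\label{elem}
0\le Y\le1\ \text{ and }\ \bbE Y\ge c\quad\Longrightarrow\quad\bbP(Y\ge c/2)\ge c/2.
\end{equation}

\subsection{The spine and its peaks}
We use the representation of the size-biased measure from \cite{B04}. Under $\tP_x$, the \emph{spine} $X$ is a simple random walk started at $x$. Given $X$ the weights are independent, size-biased at the sites $(k,X_k)$ and unchanged elsewhere. Write $\tP:=\tP_0$ and $\tP_\nu:=\sum_x\nu(x)\tP_x$, and let $\cG_t$ be generated by $\cF_t$ and $X_0,\dots,X_t$. For $\cF_t$-measurable $G\ge0$,
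$$\tE_x[G;X_t=y]=\bbE[Z_{0,t}(x,y)\,G].$$
At a finite $(\cG_t)$-stopping time $T$, the spine and the environment seen from $(T,X_T)$ are independent of $\cG_T$ and have law $\tP$.

Set $a_{s,t}:=Z_{s,t}(X_s,X_t)$ and $a_t:=a_{0,t}$. The probabilities of a peak, from a point and from a flat initial condition, are
$$\pi(h,n):=\tP\Big(\max_{0\le t\le n}a_t\ge h\Big),\qquad\Pi(h,n):=\tP\Big(\max_{0\le t\le n}V_{0,t}(X_t)\ge h\Big).$$
Restarting at the first peak, as in \cite[Section 6]{JL24}, gives
\begin{equation}\label{super}
\pi(hh',n+n')\ge\pi(h,n)\pi(h',n'),\qquad\Pi(hh',n+n')\ge\Pi(h,n)\pi(h',n').
\end{equation}

\subsection{Positive and negative moments}
The estimates of this subsection hold for $\beta\in[\beta_c,B]$. Let $r_t:=W_t/W_{t-1}$ and $I_t:=\|D\mu_{t-1}\|_2^2$, and write $\bbE_t$ for $\bbE[\,\cdot\mid\cF_{t-1}]$. Given $\cF_{t-1}$, the ratio $r_t$ is a convex combination of independent weights. Hence
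$$\bbE_t(r_t-1)^2=\chi I_t,\qquad\bbE_t|r_t-1|^q\le C_qI_t^{q/2}\quad(q\ge2),\qquad\bbE_t[r_t^{2}+r_t^{-2}]\le C.$$
From $r^{-1}=2-r+(r-1)^2/r$ we get $\bbE_t[r_t^{-1}]\le1+CI_t$. H\"older's inequality applied to $(r-1)^2=|\sqrt r-1|\,|r-1|\,(\sqrt r+1)$ gives $\bbE_t(\sqrt{r_t}-1)^2\ge cI_t$, so that $\bbE_t\sqrt{r_t}\le1-cI_t/2$. Summing the decrements of $\bbE\sqrt{W_t}$, we find (compare \cite{CSY03})
\begin{equation}\label{overlap}
\bbE\sum_{t\ge1}\sqrt{W_{t-1}}\,I_t\le C.
\end{equation}
The stopping argument in the next lemma is that of \cite{J22,JLtail}.

\begin{lemma}\label{stop}
\begin{itemize}
\item[(a)] For $p\in(1,p_c)$ there are $\eps_p,K_p>0$ such that $\Delta_n\le\eps_p$ implies $\bbE[W_n^p]\le K_p$.
\item[(b)] For every $K$ there are $s,C>0$ such that $\bbE[W_n^{p_0}]\le K$ implies $\bbE[W_n^{-s}]\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $A\ge2$ and $\tau:=\inf\{t:W_t\ge A\}$. For $q\ge2$ we have $\bbE_t[r_t^q;r_t>2]\le C_qI_t$. Thus \eqref{overlap} gives
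$$\bbE[W_\tau^q;\tau<\infty]\le(2A)^q+C_q\bbE\sum_{t\le\tau}W_{t-1}^qI_t\le C'_qA^q.$$
If $\Delta_n\le A^{-2/d}$, then Doob's inequality and Theorem~\ref{known}(b) yield
$$\bbP(\tau\le n)\le\tfrac2A\,\bbE(W_n-A/2)_+\le CA^{-p_c}.$$
By H\"older's inequality, $\bbE[W_\tau^p;\tau\le n]\le C''_qA^{p-p_c(1-p/q)}$. This is at most $1/2$ if first $q$ and then $A$ are chosen large. Now \eqref{restart} gives $\bbE[W_n^p]\le A^p+\frac12\bbE[W_n^p]$.

(b) Let $\sigma:=\inf\{t:W_t\le1/2\}$. Since $\bbE[W_n;\sigma>n]\ge1/2$, H\"older's inequality gives $\bbP(\sigma>n)\ge c$. By \eqref{overlap},
$$\bbE[W_{\sigma\wedge n}^{-1}]\le1+C\bbE\sum_{t\le\sigma}W_{t-1}^{-1}I_t\le C'.$$
Hence $\bbE[W_\sigma^{-s};\sigma\le n]\le(C')^s(1-c)^{1-s}\le1-c/2$ for small $s$. We conclude with \eqref{restart}.
\end{proof}

\subsection{A finite-volume criterion}
The following coarse-graining bound is standard \cite{CV06,L10,BCT}.

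\begin{lemma}\label{cg}
For $\gamma\in(0,1)$ and integers $n,\rho,J\ge1$, let
$$\Xi:=(6J+3)^d\,\bbE\big[\oW_{n,\rho}^{\,\gamma}\big]+\sum_{b\in\Z^d,\ |b|_\infty>J}e^{-\gamma\rho^2(|b|_\infty-1)^2/n}.$$
Then $\bbE[W_{jn}^\gamma]\le\Xi^j$ for all $j$, and $\gamma n\f\le\log\Xi$. In particular there is $\delta_0(d)>0$ such that $\bbE[\oW_n^{1/2}]\le\delta_0$ implies $\bbE[W_{jn}^{1/2}]\le e^{-j}$ for all $j$, and hence $n>\xi$.
\end{lemma}

\begin{proof}
Tile $\Z^d$ by the boxes $\Lambda_b:=(2\rho+1)b+[-\rho,\rho]^d$. Decompose $W_{jn}$ according to the boxes visited at times $n,2n,\dots,jn$. By subadditivity of $x\mapsto x^\gamma$ and successive conditioning, it suffices to show that
$$\sum_b\bbE\Big[\Big(\sum_{y\in\Lambda_b}\hW_n[\nu](y)\Big)^\gamma\Big]\le\Xi$$
for every probability $\nu$ on $\Lambda_0$. For $|b|_\infty>J$ use Jensen's and Hoeffding's inequalities. Each remaining term is at most $\bbE[W_n[\nu]^\gamma]$. By concavity and translation invariance, this can only increase if $\nu$ is convolved with the uniform law on $\Lambda_0$. The convolution is bounded by the sum of the uniform laws on $3^d$ boxes, so each such term is at most $3^d\bbE[\oW_{n,\rho}^{\,\gamma}]$. The bound on $\f$ follows from Jensen's inequality.
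\end{proof}

\section{Organization of the proof of Theorem~\ref{main}}\label{orga}

\subsection{Below the correlation length}
The central step is the following.

\begin{proposition}\label{key}
For every $\eps>0$ there are $t_0$ and $\delta>0$ such that $\Delta_n\le\eps$ whenever $\beta\le\beta_c+\delta$ and $t_0\le n\le\delta\xi$.
\end{proposition}

It rests on four estimates. The first says that the total mass does not fluctuate unless there is a peak. It is a variant of the localization theorem of \cite{JL24}.

\begin{proposition}\label{loc}
For all finitely supported $\nu\ge0$, all $h>0$ and $n\ge0$,
$$\bbE\big|W_n[\nu]-\|\nu\|_1\big|\le C\sqrt{h\|\nu\|_1}+4\,\tP_\nu\Big(\max_{0\le t\le n}\hW_t[\nu](X_t)\ge h\Big).$$
\end{proposition}

The second says that a deviation from critical behavior makes peaks more likely than the exponent $2/d$ allows. The factor $2$ is what matters here.

\begin{proposition}\label{cheap}
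For every $\eps\in(0,1)$ there are $v\ge2^d$, $t_0$ and $\delta>0$ with the following property. If $\beta\le\beta_c+\delta$, then $\Delta_{t_0}\le\eps/2$, and for every $n\ge t_0$,
$$\Delta_n>\eps\quad\Longrightarrow\quad\pi(v,3n)\ge2v^{-2/d}.$$
\end{proposition}

The third says that peaks of height $\xi^{d/2}$ appear at rate $O(1/\xi)$.

\begin{proposition}\label{rare}
There is $C_0=C_0(d)\ge1$ such that $\Pi(C_0\xi^{d/2},n)\le C_0n/\xi$ for all $n\ge1$.
\end{proposition}

The fourth bounds the mass carried by sites where $\hW_n$ is much larger than $n^{-d/2}$, namely
$$\varphi_n(u):=\tP(a_n>un^{-d/2})=\bbE\sum_x\hW_n(x)\ind_{\{\hW_n(x)>un^{-d/2}\}}.$$
For fixed $\beta$ in weak disorder, local limit theorems are proved in \cite{J23,JLllt}. We need only a one-sided bound, but under a finite-volume hypothesis.

\begin{proposition}\label{flat}
If $\bbE[W_n^{p_0}]\le K$, then $\varphi_n(u)\le C_Ku^{-c}$ for all $u\ge1$, where $c=c(d)>0$.
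\end{proposition}

\begin{proof}[Proof of Proposition~\ref{key} assuming Propositions~\ref{loc}--\ref{flat}]
Let $\eps<\min(1,\eps_{p_0}/2)$, and take $v,t_0,\delta$ from Proposition~\ref{cheap}. Let $\beta\le\beta_c+\delta$ and $R_n:=\xi/n$. We find $\kappa>0$ and $R_*$, depending on $\eps$ but not on $\beta$, such that $R_*^{-\kappa}\le\eps$ and
\begin{equation}\label{ind}
\Delta_n\le\eps+R_n^{-\kappa}\qquad\text{for all $n\ge t_0$ with $R_n\ge R_*$.}
\end{equation}
This implies the proposition. We argue by induction on $n$ and write $R:=R_n$. We may assume that $\Delta_n>\eps$. Then $n>t_0$ and $\pi(v,3n)\ge v^{-\alpha}$, where $\alpha:=2/d-\log_v2\in(0,2/d)$.

\emph{Step 1: peaks of height almost $n^{d/2}$ are unlikely.} Fix $b>0$ with $\alpha(d/2+b)+b<1$, and let $j:=\lceil\log_v(C_0R^{d/2+b})\rceil$. By \eqref{super} and Proposition~\ref{rare},
$$v^{-\alpha j}\,\Pi(n^{d/2}R^{-b},n)\le\Pi\big(C_0\xi^{d/2},(3j+1)n\big)\le C_0(3j+1)/R.$$
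If $R_*$ is large, it follows that
\begin{equation}\label{nopeak}
\Pi(n^{d/2}R^{-b},n)\le R^{-b}.
\end{equation}

\emph{Step 2: the martingale barely moves just before time $n$.} Let $u:=R^{b/(d+2)}\ge2$ and $n':=\lfloor n/u\rfloor$. Since $\Pi(h,n)=1$ for $h\le1$, \eqref{nopeak} forces $n>u$, so that $n'\ge n/u^2$. Let $n'':=\max(n',t_0)<n$. The induction hypothesis gives $\Delta_{n''}\le2\eps$. Thus $\bbE[W_{n'}^{p_0}]\le K_{p_0}$ by Lemma~\ref{stop}(a).

Let $\nu$ be the restriction of $\hW_{n'}$ to the sites where it is at most $u(n')^{-d/2}$. The rest has expected mass $\varphi_{n'}(u)\le Cu^{-c}$, by Proposition~\ref{flat}. Moreover $\nu\le u^{d+1}n^{-d/2}$, so $\hW_t[\nu](x)\ge1/u$ implies $V_{0,t}(x)\ge n^{d/2}R^{-b}$. Apply Proposition~\ref{loc} conditionally on $\cF_{n'}$, with $h=1/u$. Using \eqref{nopeak}, we obtain
$$\bbE|W_n-W_{n'}|\le2Cu^{-c}+Cu^{-1/2}+4R^{-b}\le\tfrac14R^{-\kappa},$$
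provided $\kappa$ is small and then $R_*$ is large.

\emph{Step 3: conclusion.} By the martingale property, $\Delta_n\le\Delta_{n''}+2\bbE|W_n-W_{n'}|$. Either $n''=t_0$ and $\Delta_{n''}\le\eps/2$, or $n''=n'$ and $\Delta_{n''}\le\eps+(uR)^{-\kappa}$. Since $u^{-\kappa}\le1/2$ for large $R_*$, \eqref{ind} follows.
\end{proof}

\begin{corollary}\label{upper}
For $p\in(1,p_c)$ we have $\bbE[W_n^p]\le Ce^{Cn/\xi}$ for all $n$ and all $\beta\in(\beta_c,B]$.
\end{corollary}

\begin{proof}
For $\beta$ close to $\beta_c$, Proposition~\ref{key} and Lemma~\ref{stop}(a) bound the moment at time $\lfloor\delta\xi\rfloor$. For the other values of $\beta$, the length $\xi$ is bounded and we use time $1$. In both cases we conclude by submultiplicativity.
\end{proof}

\subsection{Beyond the correlation length}
From now on $m:=4\lceil\xi\rceil$, so that $4\le m|\f|\le C$. Corollary~\ref{upper} and Lemma~\ref{stop}(b) give $s_0>0$ such that
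\begin{equation}\label{neg}
\bbE[W_t^{-s_0}]\le C\qquad\text{for }t\le m.
\end{equation}
The last estimate compares a start from a large box with a start from a point.

\begin{proposition}\label{compare}
For every integer $\rho\ge\sqrt m$ there is $n'\le C\rho\sqrt m$ such that, for all $n\ge1$ and $y>0$,
$$\bbP(\oW_{n,\rho}\ge y)\le C\,\bbP\big(W_{n+n'}\ge e^{-C\rho/\sqrt m}\,y\big).$$
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main} assuming Propositions~\ref{key} and~\ref{compare}]
The quantity $-\bbE\log W_n^\beta$ is non-decreasing in $\beta$ \cite[Lemma 3.3]{CY06}. At $\beta_c$ it is bounded in $n$, by Theorem~\ref{known}(b) and Lemma~\ref{stop}(b). As $\bbE\log_+W_n\le1$, this settles the case $\beta\le\beta_c$. Let now $\beta\in(\beta_c,B]$ and $\psi(k):=-k^{-1}\bbE\log W_{km}$.

\emph{Step 1: concentration at one scale.} By \eqref{markov} and Jensen's inequality,
$$\log W_{t+t'}-\log W_t\ge\sum_x\mu_t(x)\,\theta_{t,x}\log W_{t'}.$$
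Given $\cF_t$, the right side has mean $\bbE\log W_{t'}$ and second moment at most $\bbE(\log W_{t'})^2$. Using blocks of length at most $m$ and \eqref{neg}, we get $\|\log W_t\|_{L^2}\le C\lceil t/m\rceil$. In particular $0\le\psi\le\bar\psi$ for a constant $\bar\psi$. Using blocks of length $km$, we then get
\begin{equation}\label{lower}
\log W_n\ge-jk\psi(k)+M,\qquad\bbE|M|\le Ck(\sqrt j+1),\qquad j:=\lfloor n/km\rfloor,
\end{equation}
where $\bbE M=0$ if $n=jkm$.

Take $n=Akm$ with $A$ an integer. The difference between the two sides of the first inequality is non-negative and has mean $Ak(\psi(k)-\psi(Ak))$. Therefore
$$\bbE\big|(Ak)^{-1}\log W_{Akm}+\psi(Ak)\big|\le2\big(\psi(k)-\psi(Ak)\big)+CA^{-1/2}.$$
One of the differences $\psi(A^i)-\psi(A^{i+1})$, $0\le i<A$, is at most $\bar\psi/A$. So there is $k\in[A,A^A]$, depending on $\beta$, with
\begin{equation}\label{conc}
\bbE\big|k^{-1}\log W_{km}+\psi(k)\big|\le CA^{-1/2}.
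\end{equation}

\emph{Step 2: at this scale $\psi(k)$ is close to $m|\f|$.} Let $\eps$ be small and $A\ge1/\eps$. Apply Proposition~\ref{compare} with $\rho:=\lceil\eps k\sqrt m\rceil$ and $n:=km-n'\ge km/2$. By \eqref{conc},
$$\bbP\big(\log\oW_{n,\rho}\ge-k\psi(k)+C_1\eps k\big)\le C\eps^{-1}A^{-1/2},$$
where $C_1$ does not depend on $\eps$. Let $s\ge1$ and $\gamma:=s/k$, with $A\ge2s$. By H\"older's inequality,
$$\bbE\big[\oW_{n,\rho}^{\,\gamma}\big]\le e^{-s\psi(k)+C_1\eps s}+(C\eps^{-1}A^{-1/2})^{1/2}.$$
We choose the parameters in three stages.
\begin{itemize}
\item Since $\gamma\rho^2/n\ge s\eps^2$, there is $J=J(\eps)$ for which the series in Lemma~\ref{cg} is at most $e^{-s\bar\psi}$, for every $s\ge1$.
\item Next choose $s$ with $3(6J+3)^d\le e^{\eps s}$.
\item Finally choose $A$ so large that $(C\eps^{-1}A^{-1/2})^{1/2}\le e^{-s\bar\psi}$.
\end{itemize}
Lemma~\ref{cg} then gives $sm\f\le\gamma n\f\le-s\psi(k)+(C_1+1)\eps s$. That is, $\psi(k)\le m|\f|+(C_1+1)\eps$.

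\emph{Step 3: all $n$.} Since $\bbE\log W_n\le n\f$, the left side of \eqref{maineq} is at most $2\bbE(n\f-\log W_n)_+$. By \eqref{lower} and Step~2, this is at most
$$C\eps n/m+Ck(\sqrt{n/m}+1)\le C'\eps n|\f|+C'k^2/\eps.$$
As $k\le A^A$ and $A$ does not depend on $\beta$, the theorem follows.
\end{proof}

\section{Proof of Propositions~\ref{loc}, \ref{cheap} and~\ref{rare}}\label{secpeaks}

\subsection{Proof of Proposition~\ref{loc}}
We use the quadratic form of \cite{Y10,JL24}, whose origin is in \cite{CH06}. Here it is applied to a killed partition function, without normalization.

By Theorem~\ref{known}(a) we can fix $n_0$ such that $g:=\sum_{k=1}^{n_0}D_{2k}(0)$ satisfies $g\chi(\beta_c)>1$. The function $\chi$ is increasing and the weights have uniformly bounded third moments. So there are $L\ge1$ and $c_0>0$ such that
\begin{equation}\label{truncvar}
(g-c_0)\operatorname{Var}(\eta_{1,0}\ind_{\{\eta_{1,0}<L'\}})\ge1\qquad\text{for all }L'\in[L,\infty].
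\end{equation}
Let $G:=\sum_{k=1}^{n_0}D^{2k}$ and $Q(\phi):=(\phi,G\phi)$. Then
$$Q(D\phi)-Q(\phi)=\|D^{n_0+1}\phi\|_2^2-\|D\phi\|_2^2\ge-\|D\phi\|_2^2.$$

Write $\hW_t$ for $\hW_t[\nu]$ and set $H:=2Lh$. Call $(0,x)$ \emph{high} if $\nu(x)\ge h$. For $t\ge1$, call $(t,x)$ high if $D\hW_{t-1}(x)\ge2h$ or $\hW_t(x)\ge H$. Let $U_t(x)\le H$ be the contribution to $\hW_t(x)$ of the paths that visit no high site. The expected lost mass $q:=\|\nu\|_1-\bbE\|U_n\|_1$ is the $\tP_\nu$-measure of the event that the spine visits a high site by time $n$.

A size-biased weight is at least $1/2$ with probability at least $1/2$. Considering the first visit to a high site, we thus get
\begin{equation}\label{qbound}
q\le2\,\tP_\nu\Big(\max_{t\le n}\hW_t(X_t)\ge h\Big).
\end{equation}

We have $U_t=u_t\zeta_t$ with $u_t:=DU_{t-1}\le H$. Given $\cF_{t-1}$, the variables $\zeta_t(x)$ are independent. Each is either zero or equal to $\eta_{t,x}\ind_{\{\eta_{t,x}<L'\}}$ with $L'\ge L$. Let $1-\ell_t(x)$ and $\sigma_t(x)^2$ be their conditional means and variances. In both cases, by \eqref{truncvar},
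$$u_t^2(g\sigma_t^2-1)\ge c_0u_t^2\sigma_t^2-Hu_t\ell_t.$$
Since $\|Gu_t\|_\infty\le n_0H$, it follows that
\begin{align*}
\bbE_t[Q(U_t)]&=Q(u_t-u_t\ell_t)+g\|u_t\sigma_t\|_2^2\\
&\ge Q(U_{t-1})-\|u_t\|_2^2-2n_0H\|u_t\ell_t\|_1+g\|u_t\sigma_t\|_2^2\\
&\ge Q(U_{t-1})+c_0\|u_t\sigma_t\|_2^2-(2n_0+1)H\|u_t\ell_t\|_1.
\end{align*}
Now $0\le Q(U_t)\le n_0H\|U_t\|_1$ and $\bbE\sum_{t\le n}\|u_t\ell_t\|_1\le\|\nu\|_1$. Summing over $t$, we see that the martingale $N:=\sum_{t\le n}\sum_xu_t(x)(\zeta_t(x)-1+\ell_t(x))$ satisfies
$$\bbE[N^2]=\bbE\sum_{t\le n}\|u_t\sigma_t\|_2^2\le Ch\|\nu\|_1.$$
Finally,
$$W_n[\nu]-\|\nu\|_1-N=\big(W_n[\nu]-\|U_n\|_1\big)-\Big(\|\nu-U_0\|_1+\sum_{t\le n}\|u_t\ell_t\|_1\Big).$$
Both brackets are non-negative and have mean $q$, so \eqref{qbound} completes the proof.\qed

\subsection{Proof of Proposition~\ref{cheap}}
We first transfer Theorem~\ref{known}(b) to the spine. At $\beta_c$, for $y\ge1$ and any $t$,
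$$\pi(y,t)\le\bbE\Big[W_t;\max_{k\le t}W_k\ge y\Big]\le Cy^{-2/d}.$$
For a lower bound, let $(T,Y)$ be the first site, in lexicographic order, with $\hW_T(Y)\ge y$. Then
$$\pi(y,\infty)\ge\bbE[\hW_T(Y);T<\infty]\ge cy^{-2/d}.$$
For fixed $t$, dominated convergence shows that the limit points of $\pi^\beta(y,t)$ as $\beta\downarrow\beta_c$ lie between $\pi^{\beta_c}(2y,t)$ and $\pi^{\beta_c}(y,t)$. Hence there are constants $c_1,C_1$ with the following property. Given finitely many $y\ge1$, for all large $t_0$ and all $\beta$ close enough to $\beta_c$ (depending on $t_0$),
\begin{equation}\label{twosided}
c_1y^{-2/d}\le\pi(y,t_0)\le C_1y^{-2/d}.
\end{equation}

We now fix the parameters. Put $w:=\eps/16$, and define $h$ by $C\sqrt h=\eps/4$, where $C$ is the constant of Proposition~\ref{loc}. Choose $\Gamma\ge2$ with $C_1\Gamma^{-2/d}\le c_1w/2$. Then choose $k$ such that
$$\tfrac12kwc_1^2h^{2/d}\ge2\qquad\text{and}\qquad v:=h\Gamma^k\ge2^d.$$
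Lastly choose $t_0$ and $\delta$ so that, for $\beta\le\beta_c+\delta$, we have $\Delta_{t_0}\le\eps/2$ and \eqref{twosided} holds for $y=1,\Gamma,\dots,\Gamma^k$.

Suppose that $\Delta_n>\eps$. Then $\bbE|W_n-W_{t_0}|>\eps/2$. Proposition~\ref{loc}, applied conditionally on $\cF_{t_0}$ with $\nu=\hW_{t_0}$, shows that there is a late peak with positive probability:
\begin{equation}\label{late}
\tP\Big(\max_{t_0\le t\le n}a_t\ge h\Big)\ge w.
\end{equation}
We insert this late peak at each of the heights $\Gamma^i$, $0\le i<k$. Define
$$T_i:=\inf\{t\ge0:a_t\ge\Gamma^i\},\qquad S_i:=\inf\{t\ge T_i+t_0:a_{T_i,t}\ge h\},$$
$$E_i:=\{T_i\le t_0<T_{i+1},\ S_i\le T_i+n\}.$$
The events $E_i$ are disjoint, and $E_i\in\cG_{S_i}$ because $S_i\ge t_0$. By the Markov property at $T_i$, \eqref{twosided} and \eqref{late},
$$\tP(E_i)\ge w\,\pi(\Gamma^i,t_0)-\pi(\Gamma^{i+1},t_0)\ge\tfrac12wc_1\Gamma^{-2i/d}.$$
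On $E_i$ we have $a_{S_i}\ge h\Gamma^i$ and $S_i\le n+t_0$. The Markov property at $S_i$ gives
$$\pi(v,n+2t_0)\ge\sum_{i<k}\tP(E_i)\,\pi(\Gamma^{k-i},t_0)\ge\tfrac12kwc_1^2\Gamma^{-2k/d}\ge2v^{-2/d}.$$
Since $n+2t_0\le3n$, the proposition is proved.\qed

\subsection{Proof of Proposition~\ref{rare}}
As in \cite{JL24}, we look for an event that is unlikely under $\bbP$ and typical for the spine. Let $K$ and then $C_0\ge2K$ be large. Put $h:=C_0\xi^{d/2}$ and $q:=\Pi(h,n)$, and suppose that $q>C_0n/\xi$. Set $A:=\lceil K/q\rceil\le2K/q$ and $N:=An\le\xi$. With $\Lambda:=[-K\sqrt N,K\sqrt N]^d$, define
$$\mathcal A:=\bigcup_{0\le j<A}\mathcal A_j,\qquad\mathcal A_j:=\big\{\exists t\in[jn,(j+1)n],\ \exists x\in\Lambda:\ V_{jn,t}(x)\ge h\big\}.$$
Start the spine from the uniform law that defines $\oW_N$. The $A$ events $\{\max_{t\in[jn,(j+1)n]}V_{jn,t}(X_t)\ge h\}$ are independent, each of probability $q$. The spine leaves $\Lambda$ before time $N$ with probability at most $C/K^2$. Thus
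$$\bbE[\oW_N;\mathcal A^{\mathsf c}]\le e^{-K}+C/K^2.$$

On $\mathcal A_0$, let $(T,Y)$ be the first site realizing the event. Let $\mathcal B:=\{\max_{t\le n}V_{0,t}(X_t)\ge h\}$ and $X^*:=\max_{t\le n}|X_t|$. By translation invariance,
\begin{align*}
h\,\bbP(\mathcal A_0)&\le\bbE[V_{0,T}(Y);\mathcal A_0]\le\sum_y\tP_y(\mathcal B,\ X\text{ visits }\Lambda\text{ by time }n)\\
&\le C\,\tE\big[(K\sqrt N+X^*)^d;\mathcal B\big]\le C(K^dN^{d/2}q+n^{d/2})\le CK^dN^{d/2}q.
\end{align*}
The last step uses $n^{d/2}\le N^{d/2}/A$. Hence $\bbP(\mathcal A)\le CK^{d+1}/C_0$. By the Cauchy--Schwarz inequality,
$$\bbE[\oW_N^{1/2}]\le\bbP(\mathcal A)^{1/2}+\bbE[\oW_N;\mathcal A^{\mathsf c}]^{1/2}\le\delta_0$$
for suitable $K$ and $C_0$ depending only on $d$. Lemma~\ref{cg} then gives $N>\xi$, a contradiction.\qed

\section{Proof of Proposition~\ref{flat}}\label{secflat}

We select a time interval in which paths seldom touch the spine. Those that avoid it there spread out diffusively, and the others have so little mass that we can iterate.

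Write $u=v^{2d+3}$; we may assume that $v\ge2$. By hypothesis, Doob's inequality and time reversal, for $t\le n$,
\begin{equation}\label{tails}
\tP\Big(\max_{k\le n}W_k>v\Big)\le C_Kv^{-1/d},\qquad\tP\big(V_{t,n}(X_n)>v\big)=\bbE\big[V_{t,n}(0);V_{t,n}(0)>v\big]\le C_Kv^{-1/d}.
\end{equation}
If $n<v^4$, then $un^{-d/2}\ge v$, and $a_n\le W_n$ gives $\varphi_n(u)\le C_Kv^{-1/d}$. If $n\ge v^4$, we claim that
\begin{equation}\label{rec}
\varphi_n(u)\le\varphi_{n'}(2u)+C_Kv^{-1/d}\qquad\text{for some }n'\in[n/2,3n/4].
\end{equation}
The hypothesis also holds at time $n'$. Iterating \eqref{rec} until the first case applies yields a convergent geometric series, and the proposition follows.

To prove \eqref{rec}, let $r:=\lfloor n/v^4\rfloor$. Since $\|\mu_k\|_2\le2d\|D\mu_k\|_2$, \eqref{overlap} implies
$$\sum_k\tE[a_k;W_k\le v]=\sum_k\bbE\big[\|\hW_k\|_2^2;W_k\le v\big]\le Cv^{3/2}.$$
There are at least $v^4/8$ disjoint intervals $(s,t]$ of length $r$ with $t\in[n/4,n/2]$. Fix one for which
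\begin{equation}\label{quiet}
\sum_{s<k\le t}\tE[a_k;W_k\le v]\le Cv^{-2}.
\end{equation}
Let $n':=n-t$ and $h:=2u(n')^{-d/2}$, and consider the event
$$\mathcal H:=\Big\{\max_{k\le t}W_k\le v,\ V_{t,n}(X_n)\le v,\ a_{t,n}\le h\Big\}.$$
By \eqref{tails}, $\tP(\mathcal H^{\mathsf c})\le\varphi_{n'}(2u)+C_Kv^{-1/d}$. Write $a_n=a'+a''$, where $a'$ is the contribution of the paths that do not meet the spine at any time in $(s,t]$.

The weights off the spine have mean one. Given $X$ and the weights at times outside $(s,t]$, the mean of $a'$ is therefore at most $\|D_r\|_\infty W_sV_{t,n}(X_n)$. Hence
$$\tE[a';\mathcal H]\le Cr^{-d/2}v^2\le Cun^{-d/2}/v.$$

Next, $a''=\sum_y\nu(y)Z_{t,n}(y,X_n)$. Here $\nu$ is $\cG_t$-measurable, and $\nu(y)$ is the weight of the paths from the origin to $(t,y)$ that meet the spine in $(s,t]$. For each $y$,
$$\tE\big[Z_{t,n}(y,X_n);a_{t,n}\le h\mid\cG_t\big]\le h\sum_x\bbE[Z_{t,n}(y,x)]=h.$$
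Decomposing according to the last meeting time gives $\|\nu\|_1=\sum_{s<k\le t}a_kY_k$. Here $Y_k$ is the weight of the paths from $(k,X_k)$ that avoid the spine during $(k,t]$. Its mean given $X$ and $\cF_k$ is at most one. By \eqref{quiet},
$$\tE[a'';\mathcal H]\le h\sum_{s<k\le t}\tE[a_kY_k;W_k\le v]\le Cun^{-d/2}/v^2.$$
Markov's inequality on $\mathcal H$ now gives \eqref{rec}.\qed

\section{Proof of Proposition~\ref{compare}}\label{seccompare}

We begin with a lower bound on point-to-point partition functions at diffusive distance.

\begin{lemma}\label{p2p}
For every integer $j\ge1$ there is $c_j>0$ such that, for all even $z$ with $|z|\le\sqrt{jm}$,
$$\bbP\big(\hW_{jm}(z)\ge c_jm^{-d/2}\big)\ge c_j.$$
\end{lemma}

\begin{proof}
Let $k:=jm/2$ and
$$Y:=\sum_x\hW_k(x)\ind_{\{\hW_k(x)\le uk^{-d/2}\}}\,Z_{k,2k}(x,z)\ind_{\{V_{k,2k}(z)\le u\}}.$$
Then $Y\le\hW_{2k}(z)$ and $Y\le u^2k^{-d/2}$. By independence,
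$$\bbE Y\ge D_{2k}(z)-\|D_k\|_\infty\big(\varphi_k(u)+\bbE[V_{k,2k}(z);V_{k,2k}(z)>u]\big).$$
By Corollary~\ref{upper}, Proposition~\ref{flat} and \eqref{tails}, this is at least $ck^{-d/2}$ when $u$ is a large constant depending on $j$. We conclude with \eqref{elem}.
\end{proof}

The next lemma reaches a ballistic distance. Chaining Lemma~\ref{p2p} would give an exponentially small probability, so we steer the path instead.

\begin{lemma}\label{steer}
For every integer $T\ge1$ there is $n'\le CTm$ such that, for all even $z$ with $|z|\le T\sqrt m$,
$$\bbP\big(\hW_{n'}(z)\ge e^{-CT}m^{-d/2}\big)\ge c.$$
\end{lemma}

\begin{proof}
For a unit vector $\mathbf e\in\mathbb R^d$ let $w(y):=2+\tanh(\mathbf e\cdot y/\sqrt m)$. Let $q_{\mathbf e}$ be the random probability proportional to $w\mu_m$, so that $q_{\mathbf e}\le3\mu_m$, and let $\bar q_{\mathbf e}:=\bbE q_{\mathbf e}$.

\emph{Step 1: $\bar q_{\mathbf e}$ has Gaussian tails and a drift.} By \eqref{neg},
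$$\bbE\,\mu_m(|y|\ge t\sqrt m)\le\bbP(W_m\le e^{-t^2/4d})+e^{t^2/4d}P(|X_m|\ge t\sqrt m)\le Ce^{-ct^2}.$$
The measure $\bbE\mu_m$ is symmetric and $w\le3$. Writing the covariance of $w$ and $\mathbf e\cdot y$ under $\mu_m$ as a double sum, we get
$$\sum_y\bar q_{\mathbf e}(y)\,\mathbf e\cdot y\ge\frac16\sum_{y,y'}\bbE[\mu_m(y)\mu_m(y')]\,(w(y)-w(y'))\,\mathbf e\cdot(y-y'),$$
and every term is non-negative. The events in Lemma~\ref{p2p} are increasing. Harris' inequality and the bound $\bbP(W_m>K)\le1/K$ thus give $\bbE[\mu_m(y)\mu_m(y')]\ge cm^{-d}$ for even $y,y'$ of norm at most $\sqrt m$. So the drift above is at least $c\sqrt m$.

\emph{Step 2: a chain attracted by $z$.} Let $(Y_j)$ be the Markov chain started at $0$ whose step from $x$ has law $\bar q_{\mathbf e}$, with $\mathbf e:=(z-x)/|z-x|$ (any unit vector if $x=z$). Put $y_j:=|z-Y_j|/\sqrt m$ and $S:=(Y_{j+1}-Y_j)/\sqrt m$. Then
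$$|y_{j+1}-y_j|\le|S|,\qquad y_{j+1}-y_j\le-\mathbf e\cdot S+|S|^2/(2y_j).$$
By Step~1, for a small constant $s>0$ we have $E[e^{sy_{j+1}}]\le(1-c)E[e^{sy_j}]+C$. As $y_0\le T$, there is an integer $C_2$ such that $E[e^{sy_j}]\le C$ for $j:=C_2T$. We fix this $j$.

\emph{Step 3: the polymer follows the chain.} For $\phi>0$, Jensen's inequality gives
$$\log\sum_y\hW_m(y)\phi(y)\ge\log(W_m/3)+\sum_yq_{\mathbf e}(y)\log\phi(y).$$
Apply this block by block, each time with $\phi$ a function of the later blocks. By independence and \eqref{neg}, for deterministic $\phi>0$,
$$\bbE\log\sum_y\hW_{jm}(y)\phi(y)\ge-C_3j+E[\log\phi(Y_j)].$$
Let $K:=4(C_3+2)+3$ and $\phi(y):=\exp(-Kj(|y-z|/\sqrt m-r)_+)$. By Step~2, we can choose the constant $r$ so large that $E[\log\phi(Y_j)]\ge-j$.

The variable $\Sigma:=\sum_y\hW_{jm}(y)\phi(y)$ has mean at most one, so $\bbE\log_-\Sigma\le(C_3+2)j$. With probability at least $1/2$ we thus have both $\Sigma\ge e^{-(K-3)j}$ and $W_{jm}\le4$. On this event, the sites at distance more than $(r+1)\sqrt m$ from $z$ contribute at most $4e^{-Kj}$ to $\Sigma$. Hence $\hW_{jm}$ gives mass at least $\frac12e^{-Kj}$ to the ball of radius $(r+1)\sqrt m$ around $z$.

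We finish with $j_0:=\lceil(r+1)^2\rceil$ further blocks, so that $n'=(j+j_0)m$. Conditionally on $\cF_{jm}$, apply Lemma~\ref{p2p} from each point of the ball. Then apply \eqref{elem} to the fraction of the mass in the ball for which its event occurs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{compare}]
Let $T:=\lceil\sqrt d(\rho+1)/\sqrt m\rceil$, and take $n'$ from Lemma~\ref{steer}. Let $\Sigma$ be the sum of $\theta_{n',z}W_n$ over even $z$ with $|z|\le T\sqrt m$. Split the box that defines $\oW_{n,\rho}$ into even and odd sites, and translate the latter by one unit. This gives
$$\bbP(\oW_{n,\rho}\ge y)\le2\,\bbP(\Sigma\ge m^{d/2}y/2).$$
Now $W_{n+n'}=\sum_z\hW_{n'}(z)\theta_{n',z}W_n$. Condition on the environment after time $n'$, and apply \eqref{elem} to the fraction of $\Sigma$ carried by the sites where the event of Lemma~\ref{steer} occurs. With conditional probability at least $c/2$, we get $W_{n+n'}\ge\frac c2e^{-CT}m^{-d/2}\Sigma$.
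\end{proof}

\section{Proof of Theorems~\ref{window} and~\ref{moments}}\label{secrest}

For $n\ge m$, Proposition~\ref{compare} with $\rho=\lceil\sqrt n\rceil$ gives some $n'\le C\sqrt{nm}$ with
$$\bbP(\oW_n\ge e^{n\f/2})\le C\,\bbP\big(\log W_{n+n'}\ge n\f/2-C\sqrt{n|\f|}\big).$$
By Theorem~\ref{main} the right side tends to zero as $n/\xi\to\infty$, uniformly in $\beta\in(\beta_c,B]$. Consequently
\begin{equation}\label{avg}
\bbE[\oW_n^{1/2}]\to0\quad\text{uniformly as }n/\xi\to\infty.
\end{equation}
Apply Lemma~\ref{cg} at time $\lceil K\xi\rceil$, with $K$ a large constant. Since $\bbE[W_n^{1/2}]$ is non-increasing, we obtain
\begin{equation}\label{half}
\bbE[W_n^{1/2}]\le Ce^{-cn/\xi}\qquad\text{for all }n.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{window}]
Parts (b) and (c) follow from Theorem~\ref{main} and \eqref{avg}. If $n\f\to0$, then $\Delta_n\to0$ by Proposition~\ref{key}. The $L^1$ distance from $\oW_n$ to the corresponding spatial average of $\theta_{0,x}W_\infty^{\beta_c}$ is at most $\Delta_n$, and this average tends to $1$ by the ergodic theorem.

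For the converse in (a), suppose that $\Delta_n\to0$ and $n\ge\eps\xi$ along a subsequence. Let $k:=2\lfloor\eps\xi/4\rfloor$, so that $k\to\infty$ and $2k\le n$. Conditioning on $\cF_k$ and on $\cF_{2k}$ shows that $\Delta_k\to0$ and $\Delta_{2k}\to0$. Integrating out the weights up to time $k$, we get
$$\bbE|W_k[D_k]-1|\le\bbE|W_{2k}-W_k|\to0.$$
If $\nu\le KD_k$, then $K(W_k[D_k]-1)$ is the sum of $Y:=W_k[\nu]-\|\nu\|_1$ and another centered increasing function $Y'$ of the weights. Harris' inequality gives $\bbE[\operatorname{sgn}(Y)Y']\ge0$. Hence $\bbE|Y|\le K\,\bbE|W_k[D_k]-1|$.

Fix $j\ge1$ and $u\ge1$. Let $\nu$ be the restriction of $\hW_{jk}$ to the sites with $|x|\le u\sqrt k$ and $\hW_{jk}(x)\le uk^{-d/2}$. For large $k$ we have $\nu\le K_uD_k$, by the local limit theorem for the walk. Therefore
$$\limsup\bbE|W_{(j+1)k}-W_{jk}|\le2\limsup\big(\varphi_{jk}(u)+P(|X_{jk}|>u\sqrt k)\big).$$
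By Corollary~\ref{upper} and Proposition~\ref{flat}, the right side tends to zero as $u\to\infty$. It follows that $\Delta_{jk}\to0$ for every $j$. Since $W_\infty^{\beta_c}>0$, this contradicts \eqref{half} when $j$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{moments}]
For $p<1$, the upper bound follows from Theorem~\ref{main}, since $0\ge\log\bbE[W_n^p]\ge p\,\bbE\log W_n$. For $p>1$ it is Corollary~\ref{upper} when $\beta>\beta_c$. When $\beta\le\beta_c$, it follows from Theorem~\ref{known}(b) and monotonicity in $\beta$ \cite[Lemma 3.3]{CY06}.

The function $p\mapsto\log\bbE[W_n^p]$ is convex and vanishes at $0$ and $1$. Hence
$$\big|\log\bbE[W_n^p]\big|\ge2\min(p,|p-1|)\,\big|\log\bbE[W_n^{1/2}]\big|.$$
The lower bound follows from \eqref{half}; it is trivial when $\beta\le\beta_c$.

For the last claim, fix $R\ge1$ and let $n:=\lfloor\xi/R\rfloor$. By Theorem~\ref{window}(a), $\liminf_{\beta\downarrow\beta_c}\Delta_n>0$. So Proposition~\ref{cheap} provides $v$ such that $\pi(v,3n)\ge2v^{-2/d}$ for all $\beta$ close to $\beta_c$. By \eqref{super} and Doob's inequality, for every $j$,
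$$2^j\le\tE\Big[\max_{t\le3nj}W_t^{2/d}\Big]\le C\,\bbE[W_{3nj}^{p_c}].$$
Thus $\mathrm F(p_c,\beta)\ge\frac{\log2}{3n}\ge\frac{\log2}3R|\f(\beta)|$ for $\beta$ close to $\beta_c$, and $R$ is arbitrary.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCT} Q. Berger, F. Caravenna and N. Turchi, Strong disorder for stochastic heat flow and 2D directed polymers, arXiv:2508.02478.
\bibitem{BN} Q. Berger and S. Nakajima, Sharp behavior of the free energy for the two-dimensional directed polymer model, arXiv:2605.30707.
\bibitem{BT10} Q. Berger and F. Toninelli, On the critical point of the random walk pinning model in dimension $d=3$, Electron. J. Probab. 15 (2010).
\bibitem{B04} M. Birkner, A condition for weak disorder for directed polymers in random environment, Electron. Commun. Probab. 9 (2004).
\bibitem{BS10} M. Birkner and R. Sun, Annealed vs quenched critical points for a random walk pinning model, Ann. Inst. H. Poincar\'e Probab. Statist. 46 (2010).
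\bibitem{B89} E. Bolthausen, A note on the diffusion of directed polymers in a random environment, Comm. Math. Phys. 123 (1989).
\bibitem{CH06} P. Carmona and Y. Hu, Strong disorder implies strong localization for directed polymers in a random environment, ALEA 2 (2006).
\bibitem{CSY03} F. Comets, T. Shiga and N. Yoshida, Directed polymers in a random environment: path localization and strong disorder, Bernoulli 9 (2003).
\bibitem{CV06} F. Comets and V. Vargas, Majorizing multiplicative cascades for directed polymers in random media, ALEA 2 (2006).
\bibitem{CY06} F. Comets and N. Yoshida, Directed polymers in random environment are diffusive at weak disorder, Ann. Probab. 34 (2006).
\bibitem{J22} S. Junk, New characterization of the weak disorder phase of directed polymers in bounded random environments, Comm. Math. Phys. 389 (2022).
\bibitem{J23} S. Junk, Local limit theorem for directed polymers beyond the $L^2$-phase, arXiv:2307.05097.
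\bibitem{JL24} S. Junk and H. Lacoin, Strong disorder and very strong disorder are equivalent for directed polymers, arXiv:2402.02562.
\bibitem{JLtail} S. Junk and H. Lacoin, The tail distribution of the partition function for directed polymers in the weak disorder phase, Comm. Math. Phys. 406 (2025).
\bibitem{JL25} S. Junk and H. Lacoin, Coincidence of critical points for directed polymers for general environments and random walks, arXiv:2502.04113.
\bibitem{JLllt} S. Junk and H. Lacoin, Local limit theorem for directed polymers in a random environment in the full weak disorder regime, arXiv:2611.02998.
\bibitem{JL26} S. Junk and H. Lacoin, The near-critical behavior for directed polymers in dimensions $d\ge3$, arXiv:2612.34815.
\bibitem{L10} H. Lacoin, New bounds for the free energy of directed polymers in dimension $1+1$ and $1+2$, Comm. Math. Phys. 294 (2010).
\bibitem{L25} H. Lacoin, The localization transition for the directed polymer in a random environment is smooth, arXiv:2505.13382.
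\bibitem{LSWZ} Z. Li, R. Sun, R. Wei and H. Zhang, Full-path overlap for directed polymers in strong disorder, arXiv:2612.47175.
\bibitem{LW09} Q. Liu and F. Watbled, Exponential inequalities for martingales and asymptotic properties of the free energy of directed polymers in a random environment, Stochastic Process. Appl. 119 (2009).
\bibitem{Y10} N. Yoshida, Localization for linear stochastic evolutions, J. Stat. Phys. 138 (2010).
\end{thebibliography}

\end{document}
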